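\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1.3in, left=1.3in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
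\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Almost algebraicity of automorphism groups]{On the criterion for almost algebraicity of the automorphism group of a connected Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected Lie group and $C$ the maximal torus of its center. The main theorem of a paper of Dani and Shah asserts that $\Aut(G)$ is almost algebraic exactly when it acts on $C$ through a finite group and, unless $C$ is trivial, $G/\overline{[G,G]}C$ is simply connected. We show by an example of dimension~$8$ that these conditions are not sufficient. The criterion becomes true for every $G$ when, in the first condition, $C$ is enlarged to a central subgroup that takes account of the Levi subgroups. We give a short proof of this, using the action of $\Aut(G)$ on the fundamental group. It also shows that the original conditions are always necessary, and that they are sufficient if a Levi subgroup meets the radical in a finite group, or if $G$ has a finite-dimensional representation with discrete kernel.
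\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected Lie group with Lie algebra $\fg$. Passing to differentials makes the group $\Aut(G)$ of its Lie automorphisms a closed subgroup of $\GL(\fg)$. We are concerned with deciding when this subgroup is \emph{almost algebraic}, that is, has finite index in a real algebraic subgroup of $\GL(\fg)$.

Wigner \cite{W} showed that the identity component of $\Aut(G)$ always has this property. Let $Z$ be the center of $G$ and $C$ the maximal torus of $Z$. Dani \cite{D} showed that $\Aut(G)$ itself is almost algebraic when $C$ is trivial (see also \cite{PW}), and linear groups were treated by Chen and Wu \cite{CW}. The subject is surveyed in \cite{D-surv}. For general $G$, Theorem~1.1 of Dani and Shah \cite{DS} asserts that almost algebraicity of $\Aut(G)$ is equivalent to the following pair of conditions:
\begin{enumerate}
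\item[(i)] $\Aut(G)$ acts on $C$ through a finite group;
\item[(ii)] $C$ is trivial, or $G/\overline{[G,G]}C$ is simply connected.
\end{enumerate}

Our aim was a simpler proof of that theorem. It cannot be proved as stated, because its ``if'' part is false.

\begin{proposition}\label{counter}
There is a connected Lie group $G$ of dimension $8$ which satisfies {\rm (i)} and {\rm (ii)}, and for which $\Aut(G)$ is not almost algebraic.
\end{proposition}

The proof, in \S\,\ref{sec:example}, is a direct computation that can be read on its own.

One change repairs the statement. Let $R$ be the radical of $G$, let $S$ be a semisimple Levi subgroup, and let $Z^0$ be the identity component of $Z$. Define $D$ to be \emph{the smallest closed connected subgroup of $Z^0$ containing $C$ and $S\cap Z^0$}. Thus $D/C$ is the linear span of the image of $S\cap Z^0$ in the vector group $Z^0/C$. The subgroup $D$ is independent of $S$ and invariant under $\Aut(G)$ (Lemma~\ref{D}). Our main result is the following.

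\begin{theorem}\label{main}
For any connected Lie group $G$, the group $\Aut(G)$ is almost algebraic if and only if
\begin{enumerate}
\item[{\rm (i$'$)}] $\Aut(G)$ acts on $D$ through a finite group, and
\item[{\rm (ii)}] $C$ is trivial, or $G/\overline{[G,G]}C$ is simply connected.
\end{enumerate}
\end{theorem}

Much of the original statement survives. As in \cite{DS}, we say that $G$ is of \emph{class} $\cC$ if some finite-dimensional representation of $G$ has discrete kernel.

\begin{corollary}\label{original}
Conditions {\rm (i)} and {\rm (ii)} hold whenever $\Aut(G)$ is almost algebraic. They imply that $\Aut(G)$ is almost algebraic in each of the following cases.
\begin{enumerate}
\item[{\rm (a)}] $S\cap Z^0\subset C$. This is so if $S\cap R$ is finite.
\item[{\rm (b)}] The Lie algebra of $C$ meets $[\fg,\fg]$ only in $0$. This is so if $C$ is trivial or $G$ is of class~$\cC$.
\end{enumerate}
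\end{corollary}

Both directions of Theorem~\ref{main} are obtained from one test: $\Aut(G)$ is almost algebraic exactly when it acts on $\pi_1(G)$ through a finite group. With this test, necessity requires no study of orbits on maximal tori as in \cite[\S\S\,4--5]{DS}. For sufficiency, the induction and the auxiliary torus of \cite[\S\,3]{DS} give way to the fact that a diagonalizable unipotent matrix is the identity. We do not assume the theorems of Wigner and Dani; both are recovered along the way.

Several ingredients come from earlier work. Combining the conjugacy of maximal tori with an almost algebraic group of inner automorphisms is the method of \cite{D}, taken up in \cite{PW} and \cite[\S\,4]{DS}. Proposition~\ref{kernel} below also follows from known results on stabilizers of central elements (see \cite[\S\,2.8]{D-surv}), though we prove it directly. Splitting a central element into a Levi factor and a nilpotent factor is the idea of \cite[\S\,3]{DS}. The automorphisms showing that (ii) is necessary are the spiral shears of \cite[\S\,5]{DS} (see also \cite[\S\,1.3]{D-surv}).

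In \S\,2 we fix notation and list the classical facts used. \S\,3 establishes the test described above, and \S\,4 contains the two statements needed for sufficiency. Theorem~\ref{main} and Corollary~\ref{original} are deduced in \S\,5. The counterexample is given in \S\,6, where we also locate the error in \cite{DS}.

\section{Notation and preliminaries}

A superscript $0$ indicates an identity component. The Lie algebras of $Z$, $C$, $D$, $S$ are written $\fz$, $\fc$, $\fd$, $\fs$, and $\fn$ is the nilradical of $\fg$. We put
\[
H=\overline{[G,G]}C .
\]
Since $C$ is compact, $H$ is the closure of $[G,G]C$. It is a connected normal subgroup of $G$.

Let $\eta:\tilde G\to G$ be the universal covering and $\Gamma=\ker\eta\cong\pi_1(G)$, a discrete subgroup of the center $Z(\tilde G)$. We write $\Exp$ for the exponential map of $\tilde G$ and $\exp=\eta\circ\Exp$ for that of $G$. Let $\tilde S$ be the connected Lie subgroup of $\tilde G$ with Lie algebra $\fs$. The group
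\[
\cA=\Aut(\fg)=\Aut(\tilde G)
\]
is an algebraic subgroup of $\GL(\fg)$ acting continuously on $\tilde G$, and $\Aut(G)=\{\alpha\in\cA\mid\alpha(\Gamma)=\Gamma\}$.

A subalgebra of $\mathfrak{gl}(\fg)$ is called algebraic if it is the Lie algebra of an algebraic subgroup. Beyond basic Lie theory we use the following facts.

\begin{enumerate}
\item[(F1)] A real algebraic group has finitely many connected components \cite[Corollaire~14.5]{BT}.

\item[(F2)] The derived algebra of any subalgebra of $\mathfrak{gl}(\fg)$ is algebraic, and so is any subalgebra generated by algebraic subalgebras \cite[Ch.\,II, Theorems~14 and~15]{C}.

\item[(F3)] The maximal tori of $G$ are conjugate, and $\pi_1(T)\to\pi_1(G)$ is surjective for a maximal torus~$T$. (See \cite[IV.1.6 and V.7.1]{BtD} for compact groups, and \cite[Ch.\,XV, Theorem~3.1]{H} for the reduction to that case.)

\item[(F4)] The Levi subgroups of a connected Lie group are conjugate, and $[\fg,\fg]\subset\fs+\fn$. The group $\tilde G$ is the semidirect product of $\tilde S$ and its radical. Connected normal Lie subgroups of $\tilde G$ are closed and simply connected; in particular $\Exp:\fz\to Z(\tilde G)^0$ is an isomorphism. (See \cite[\S\S\,3.8, 3.14, 3.18]{V}.)
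\end{enumerate}

\begin{remark}\label{aa}
A closed subgroup $\cH$ of $\GL(\fg)$ is almost algebraic if and only if it has finitely many components and its Lie algebra is algebraic. The ``only if'' part follows from (F1), as a connected Lie group has no proper subgroup of finite index. For the ``if'' part, $\cH^0$ has finite index in its Zariski closure by (F1), and the Zariski closure of $\cH$ is a finite union of cosets of that of $\cH^0$.
\end{remark}

\begin{remark}\label{countable}
A connected group acting continuously on a manifold fixes each point of any countable invariant subset, since a countable connected subset of a manifold has at most one point.
\end{remark}

Finally, put
\[
\Lambda=\{X\in\fz\mid \exp X=e\},\qquad \Delta=\{X\in\fz\mid \exp X\in S\}.
\]

\begin{lemma}\label{D}
The group $\Lambda$ is a lattice in $\fc$. The group $\Delta$ spans $\fd$, and it is countable, independent of $S$, and $\Aut(G)$-invariant. The group $\tilde S\cap Z(\tilde G)$ is countable and $\cA$-invariant.
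\end{lemma}

\begin{proof}
The exponential map identifies $Z^0$ with $\fz/\Lambda$, so $\fc$ is the span of the discrete group $\Lambda$. The closed connected subgroups of $Z^0$ containing $C$ are the groups $\mathfrak v/\Lambda$, with $\mathfrak v$ a subspace of $\fz$ containing $\fc$. As $S\cap Z^0=\Delta/\Lambda$, the span of $\Delta$ is $\fd$.

The groups $S\cap Z^0$ and $\tilde S\cap Z(\tilde G)$ are central in connected semisimple Lie groups, hence countable. They are unchanged when the Levi subgroup is replaced by a conjugate. The remaining assertions therefore follow from (F4).
\end{proof}

\section{Action of the automorphism group on the fundamental group}

Let $\cK$ be the closed subgroup of $\cA$ consisting of the automorphisms that fix every element of $\Gamma$. It is the kernel of the action of $\Aut(G)$ on $\Gamma$, and it contains the group $\Ad(G)$ of inner automorphisms as a normal subgroup.

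\begin{proposition}\label{kernel}
The group $\cK$ is almost algebraic.
\end{proposition}

\begin{proof}
Let $T$ be a maximal torus of $G$, with Lie algebra $\ft$. The lattice $\Lambda_T=\{X\in\ft\mid\exp X=e\}$ spans $\ft$, and $\Gamma=\Exp\Lambda_T$ by (F3). Hence the algebraic group
\[
\cF=\{\alpha\in\cA\mid \alpha X=X\text{ for all }X\in\ft\}
\]
is contained in $\cN=\{\alpha\in\cK\mid\alpha\ft=\ft\}$. Conjugacy of maximal tori gives $\cK=\Ad(G)\,\cN$.

We claim that $\cF$ has finite index in $\cN$. As $T$ is a torus, $\ad\ft$ is diagonalizable on $\fg\otimes\Cm$, and $\cN$ permutes the finitely many weights. Suppose $\alpha\in\cN$ fixes each weight, and let $X\in\Lambda_T$. All weights vanish on $Y=\alpha X-X$, so $Y\in\fz$. Since $\alpha$ fixes $\Exp X\in\Gamma$, we have
\[
\Exp X=\Exp(\alpha X)=\Exp X\,\Exp Y,
\]
and $Y=0$ by (F4). Thus $\alpha\in\cF$, which proves the claim.

The connected Lie subgroup $\Ad(G)\cF^0$ therefore has finite index in $\cK$. So $\cK$ has finitely many components and its Lie algebra is $\ad\fg+\ff$, where $\ff$ is the Lie algebra of $\cF$. Now $\fg$ is the sum of $[\ft,\fg]$ and the centralizer of $\ft$, and $\ad$ maps this centralizer into $\ff$. Hence $\ad\fg+\ff=[\ad\fg,\ad\fg]+\ff$, which is algebraic by (F2). Remark~\ref{aa} completes the proof.
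\end{proof}

By Remark~\ref{countable} we have $\Aut(G)^0\subset\cK\subset\Aut(G)$. In particular $\Aut(G)^0=\cK^0$ is almost algebraic, which is Wigner's theorem. With Remark~\ref{aa}, the same inclusions give the test we need.

\begin{corollary}\label{test}
The group $\Aut(G)$ is almost algebraic if and only if $\cK$ has finite index in it, that is, if and only if it acts on $\Gamma$ through a finite group. \qed
\end{corollary}

\section{Sufficiency of the conditions}

Put $\cB=\Aut(G)\cap\cA^0$. By (F1) this is a subgroup of finite index in $\Aut(G)$. The next two statements deal with the two alternatives in condition~(ii).

\begin{lemma}\label{displacement}
If $\alpha\in\cB$ and $\gamma\in\Gamma$, then $\alpha(\gamma)=\gamma\Exp X$ for some $X\in\Lambda$. In particular, if $C$ is trivial then $\Aut(G)$ is almost algebraic.
\end{lemma}

\begin{proof}
The map $\beta\mapsto\gamma^{-1}\beta(\gamma)$ from $\cA^0$ to $Z(\tilde G)$ is continuous and sends the identity to $e$. Its values therefore lie in $Z(\tilde G)^0=\Exp\fz$. Its value at $\alpha$ also lies in $\Gamma$, hence in $\Exp\Lambda$. If $C$ is trivial then $\Lambda=0$, so $\cB\subset\cK$ and Corollary~\ref{test} applies.
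\end{proof}

\begin{proposition}\label{splitting}
Suppose that $G/H$ is simply connected. Then each $\gamma\in\Gamma$ can be written as
\[
\gamma=s\Exp X,\qquad s\in\tilde S\cap Z(\tilde G),\quad X\in\Delta .
\]
Consequently, every $\alpha\in\cB$ acting trivially on $D$ belongs to $\cK$.
\end{proposition}

\begin{proof}
By (F2), the connected Lie subgroup of $\GL(\fg)$ with Lie algebra $[\ad\fg,\ad\fg]$ is closed. Its inverse image under $\Ad$ is a closed subgroup of $G$ containing $[G,G]C$, and hence $H$. The Lie algebra of $H$ is therefore contained in $[\fg,\fg]+\fz\subset\fs+\fn$. Since $\tilde G/\eta^{-1}(H)=G/H$ is simply connected, $\eta^{-1}(H)$ is connected. It follows that
\[
\Gamma\subset\eta^{-1}(H)\subset\tilde S\Exp\fn .
\]

Write $\gamma=s\Exp X$ with $s\in\tilde S$ and $X\in\fn$. Projecting $\tilde G$ onto $\tilde S$ shows that $s$ is central in $\tilde S$. The representation of $\tilde S$ on $\fg\otimes\Cm$ is completely reducible, so $\Ad(s)$ is diagonalizable by Schur's lemma. On the other hand $\Ad(\gamma)=1$ and $\ad X$ is nilpotent, so $\Ad(s)=e^{-\ad X}$ is unipotent. Hence $\Ad(s)=1$ and $\ad X=0$, that is, $s\in Z(\tilde G)$ and $X\in\fz$. As $\exp X=\eta(s)^{-1}\in S$, we have $X\in\Delta$.

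Any $\alpha\in\cA^0$ fixes $s$, by Lemma~\ref{D} and Remark~\ref{countable}. If $\alpha\in\cB$ acts trivially on $D$ then it also fixes $X\in\fd$, and so it fixes $\gamma$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i$'$) and (ii). If $C$ is trivial, Lemma~\ref{displacement} applies. Otherwise $G/H$ is simply connected. By (i$'$), the elements of $\cB$ acting trivially on $D$ form a subgroup of finite index in $\Aut(G)$. This subgroup lies in $\cK$ by Proposition~\ref{splitting}, so $\Aut(G)$ is almost algebraic by Corollary~\ref{test}.

Conversely, let $\Aut(G)$ be almost algebraic. Then $\Aut(G)^0$ has finite index in it. By Lemma~\ref{D} and Remark~\ref{countable}, $\Aut(G)^0$ fixes $\Delta$ pointwise and hence acts trivially on $D$. This gives (i$'$).

Suppose that (ii) fails. Then there is a nonzero $X\in\Lambda$, and the connected abelian Lie group $G/H$ has a circle as a direct factor. Projection onto that factor gives a surjective homomorphism $\chi:G\to\R/\Z$ whose kernel is connected and contains $C$. Let $\tilde\chi:\tilde G\to\R$ be its lift. As $\ker\chi$ is connected, $\chi$ is surjective on fundamental groups, so $\tilde\chi(\Gamma)=\Z$. The subgroup $\Exp\R X$ is central and is killed by $\tilde\chi$. Hence for $k\in\Z$ the formula
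\[
\alpha_k(g)=g\Exp\bigl(k\tilde\chi(g)X\bigr)
\]
defines an automorphism of $\tilde G$, with inverse $\alpha_{-k}$. These automorphisms preserve $\Gamma$, because $\Exp X\in\Gamma$. If $\gamma\in\Gamma$ satisfies $\tilde\chi(\gamma)=1$, the elements $\alpha_k(\gamma)=\gamma\Exp kX$ are distinct by (F4). This contradicts Corollary~\ref{test}, so (ii) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{original}]
Since $C\subset D$, condition (i$'$) implies (i), and the first assertion follows from Theorem~\ref{main}.

(a) Here $D=C$, so (i) and (i$'$) coincide. If $S\cap R$ is finite, then its subgroup $S\cap Z^0$ has trivial image in the vector group $Z^0/C$, so we are in this case.

(b) By Lemma~\ref{displacement} and (ii) we may assume that $G/H$ is simply connected, so that $\eta^{-1}(H)$ is connected. By (i) and Corollary~\ref{test}, it is enough to show that any $\alpha\in\cB$ acting trivially on $C$ lies in~$\cK$. Let $p:\fg\to V=\fg/[\fg,\fg]$ be the quotient map, and $\pi:\tilde G\to V$ the homomorphism with differential $p$. By hypothesis $p$ is injective on $\fc$, so $p(\Lambda)$ is discrete.

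The homomorphism $f=\pi\circ\alpha-\pi$ vanishes on $[\tilde G,\tilde G]\Exp\fc$, and by Lemma~\ref{displacement} it maps $\Gamma$ into $p(\Lambda)$. So it maps $\eta^{-1}(H)$, which is the closure of $\Gamma[\tilde G,\tilde G]\Exp\fc$, into $p(\Lambda)$. By connectedness $f$ vanishes on $\eta^{-1}(H)$, and in particular on $\Gamma$. For $\gamma\in\Gamma$ write $\alpha(\gamma)=\gamma\Exp X$ with $X\in\Lambda$. Then $p(X)=f(\gamma)=0$, so $X=0$. Thus $\alpha\in\cK$.

It remains to check that groups of class $\cC$ fall under (b). Let $\rho$ be a finite-dimensional representation of $G$ with discrete kernel, which we may take to be complex, and let $X\in\fc\cap[\fg,\fg]$. As $C$ is a central torus, $d\rho(X)$ is diagonalizable and its eigenspaces are $\fg$-invariant. Its trace on each eigenspace is zero, because $X\in[\fg,\fg]$. Hence $d\rho(X)=0$, and so $X=0$.
\end{proof}

\section{The counterexample and concluding remarks}\label{sec:example}

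\subsection{A group satisfying (i) and (ii) with $\Aut(G)$ not almost algebraic}

The construction joins two devices that occur separately in \cite{DS}: gluing along the center of the universal cover of $\SL(2,\R)$ (\S\,7.3 there), and unipotent automorphisms of a $2$-step nilpotent group (\S\,7.1.3 there).

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $\tilde S$ be the universal covering group of $\SL(2,\R)$, and $z$ a generator of its center, which is infinite cyclic. Let $L$ be $\R\times\R^2\times\R^2$ with the product
\[
(x,v,w)(x',v',w')=(x+x',\,v+v',\,w+w'+xv').
\]
The commutator of these two elements is $(0,0,xv'-x'v)$. So the center of $L$ and $[L,L]$ both equal $W=\{(0,0,w)\mid w\in\R^2\}$. We identify $W$ with $\R^2$, with standard basis $e_1,e_2$. Put
\[
\tilde G=\tilde S\times L,\qquad
\Gamma=\{(z^m,\,me_1+ne_2)\mid m,n\in\Z\},\qquad G=\tilde G/\Gamma .
\]
The subgroup $\Gamma$ is discrete and central, so $G$ is a connected Lie group of dimension $8$.

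The center of $G$ is $(\langle z\rangle\times W)/\Gamma$. The map $(z^m,w)\mapsto w-me_1$ identifies it with $W/\Z e_2\cong\R\times\T$, where $\T=\R/\Z$. Thus $C=\R e_2/\Z e_2$ is a circle. It has only two automorphisms, so (i) holds.

The group $[\tilde G,\tilde G]=\tilde S\times W$ is closed and contains $\Gamma$. Hence $[G,G]$ is closed and contains $C$, and $G/\overline{[G,G]}C\cong L/W\cong\R^3$. So (ii) holds.

For $t\in\R$ define $u_t\in\GL(2,\R)$ by $u_te_1=e_1+te_2$ and $u_te_2=e_2$. Then
\[
\beta_t\bigl(s,(x,v,w)\bigr)=\bigl(s,(x,u_tv,u_tw)\bigr)
\]
defines a one-parameter group of automorphisms of $\tilde G$, whose matrices on $\fg$ depend polynomially on~$t$. We have
\[
\beta_t(z^m,\,me_1+ne_2)=(z^m,\,me_1+(n+tm)e_2),
\]
so $\beta_t\in\Aut(G)$ if and only if $t\in\Z$.

Suppose that $\Aut(G)$ had finite index in an algebraic group. A polynomial vanishing on $\Z$ is zero, so that algebraic group would contain $\beta_t$ for every real $t$. Then $\Z$ would have finite index in $\R$, which is absurd.
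\end{proof}

In this example $S\cap R$ is infinite cyclic and $D$ is the whole center $\R\times\T$. The automorphism $\beta_k$, $k\in\Z$, acts on $D$ by $(a,b)\mapsto(a,b+ka)$. It is trivial on $C$, which is why (i) does not detect it.

\subsection{Comparison with earlier statements}

\begin{remark}
The step of \cite{DS} that fails is in the proof of Corollary~3.3. In the notation used there, the inclusion $\ker\eta\subset\tilde Q\tilde C$ is inferred from the simple connectedness of $\tilde Q\tilde M/\tilde Q\tilde C$. That quotient is formed inside the universal cover, and its simple connectedness puts no constraint on $\ker\eta$. For the group above, with the torus $T$ of that corollary equal to $C$, one has $\tilde Q=\tilde S$ and $\tilde M=L$. The element $(z,e_1)$ of $\ker\eta$ lies outside $\tilde Q\tilde C=\tilde S\times\R e_2$. Proposition~\ref{splitting} supplies the correct inclusion, $\ker\eta\subset\tilde S\Exp\fd$.
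\end{remark}

\begin{remark}
The example bears on two other statements. First, the $\beta_k$ fix $C$ pointwise, so the same argument shows that the group of automorphisms of $G$ fixing $C$ pointwise is not almost algebraic. The ``if'' part of \cite[Theorem~1.5]{DS} therefore fails for $T=C$.

Second, \cite[Theorem~2.2(iii)]{D-surv} records the criterion that $\Aut(G)$ is almost algebraic if the automorphisms preserving a maximal torus $T$ act on $T\cap R$ through a finite group. In the example $R/C\cong L/\R e_2$ has no nontrivial compact subgroup, so $T\cap R$ is the circle $C$, and that criterion fails as well. It is attributed in the survey to \cite{PW}; our remark concerns only the formulation in the survey.
\end{remark}

\begin{remark}
In Corollary~1.3 and \S\,7 of \cite{DS}, the sufficiency of (i) and (ii) is needed only for groups of class $\cC$ and for groups with $S\cap R$ finite. These uses of the criterion are justified by Corollary~\ref{original} above.
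\end{remark}

\end{document}
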